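# Bounded Output Feedback for Noisy Integrator Chains with Best Worst-Case Accuracy

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies how accurately a disturbed chain of $n$ integrators can be regulated from a noisy output with a bounded input. For $n=2$, input bound $U$, disturbance bound $L$ and unknown noise bound $N$, the best worst-case accuracy among all causal controllers that are exact without noise is shown to be $N(U+3L)/(U-L)$. A sampled relay controller without tuning parameters attains it as the sampling period tends to zero. For all $n$ and all $U>L$, the best noise gain is determined up to a factor $C^n$; for $U=2L$ it is $n^{2n}e^{O(n)}$, whether or not $N$ is known. When $U/L$ grows exponentially with $n$, the exponential rate of the gain is found exactly. Comparisons with linear controllers and with controllers that know $N$ complete the results.

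## I. Introduction

Holding an output of relative degree $n$ at zero, despite a bounded disturbance and measurement noise, is the basic problem of higher-order sliding-mode control. It is also a main reason for studying real-time differentiators [4].

For differentiators, the limits of accuracy are now understood. Haimovich, Seeber, Aldana-López and Gómez-Gutiérrez [1] obtained the best worst-case accuracy of first-order differentiation from samples with a known noise bound. Seeber and Haimovich treated exact differentiators with an unknown noise bound, first of order one [2] and recently of every order [3].

Much less is known once the loop is closed. Homogeneous output-feedback controllers give an error proportional to the noise bound [4]–[6], but these results do not say how small the factor can be. Controllers with optimal reaching assume an exactly known state [7]. The lower bounds in [8], [9] concern the effect of sampling on noise-free measurements. Set-valued theory describes optimal output feedback through dynamic programming over sets of states [10], [11], without giving the optimal value for this problem.

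The present paper finds that value. The answer is a closed formula for $n=2$, a two-sided estimate with absolute constants for every $n$, and an exact exponent as $n\to\infty$. The lower bounds hold for all causal controllers, including nonlinear and infinite-dimensional ones. The upper bounds come from sampled relay controllers that do not know the noise bound.

Several ingredients are borrowed. The use of all trajectories compatible with the samples, and a finite-difference estimate, come from [1]. The indistinguishable signals for $n=2$ are those of [2], and the braking parabolas are those of time-optimal control, cf. [7]. Linear sliding variables and their boundary-layer analysis are classical [12]. One test function is Stechkin's [13]. Products of cotangents like those in Section IV-D occur in Kalyabin's $L^2$ inequalities on the half-line [14].

**Notation:** $D=d/dt$ and $v_+=\max\{v,0\}$. The norms $\|\cdot\|_1$ and $\|\cdot\|_\infty$ are the usual ones, and bounds on highest derivatives hold almost everywhere. For a stable proper transfer function $G$, the peak gain $\|G\|$ is $|G(\infty)|$ plus the $L^1$ norm of the impulse response of $G-G(\infty)$.

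## II. Problem Statement and Formulation

### A. Problem statement

Let $n\ge2$ and $U>L>0$, and consider
$$x^{(n)}=u+w,\qquad m=x+\eta,\qquad |u|\le U,\quad |w|\le L,\quad |\eta|\le N, \tag{1}$$
with input $u$, disturbance $w$, measurement $m$ and noise $\eta$. Throughout,
$$a:=U-L,\qquad \ell:=\ln(U/L),\qquad q:=n-1 .$$

Let $g$ be the $n$-fold integral of $u$ with zero initial values. Then $f:=x-g$ belongs to the class $\mathcal F_L$ of functions with $L$-Lipschitz derivative of order $q$, and $z:=m-g=f+\eta$ does not depend on $u$.

A *controller* assigns to each locally bounded $z$ a measurable $u$ with $|u|\le U$, such that $u$ on $[0,t]$ depends only on $z$ on $[0,t]$. Every well-posed causal feedback from $m$ to $u$ induces such a map.

Following the convention of [2], a controller has *accuracy $E$ at noise level $N$* if for every $R\geq 0$ there is a time $\mathcal T$ such that $|x(t)|\le E$ for all $t\ge\mathcal T$, all initial states of norm at most $R$, and all $w,\eta$ as in (1).

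**Problem 1.** Find the best accuracy as a function of $n$, $U$, $L$ and $N$, and controllers that achieve it.

### B. Possible values for the noise gain

Define
$$\begin{aligned}
\Gamma_n&:=\inf\{\gamma:\text{ one controller has accuracy }\gamma N\text{ at every level }N\ge0\},\\
\Gamma_n^\circ&:=\inf\{\gamma:\text{ some controller has accuracy }\gamma N\text{ at the given level }N>0\}.
\end{aligned}$$
The controllers in the first line do not know $N$ and are *exact*: without noise, $x$ vanishes after a finite time. Those in the second line may be tuned to $N$. By scaling time and amplitude, both numbers depend only on $n$ and $U/L$. Moreover,
$$1\le\Gamma_n^\circ\le\Gamma_n,$$
because the constants $f=N$ and $f=-N$ can both produce $z=0$.

### C. Samples and measurements

The proposed controllers read $m_k=m(t_k)$ at $t_k=kT$ and hold $u=\pm U$ on $[t_k,t_{k+1})$. They are designed for a plant that starts *from rest*, i.e., with zero initial state; all trajectories are then extended by zero to $t<0$. Lemma 1 removes this restriction.

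A *candidate* is a solution $\xi$ of the differential equation in (1), from rest, with the input actually applied and any admissible disturbance. Its *misfit* is
$$N_k(\xi):=\max_{0\le i\le k}|m_i-\xi(t_i)|.$$
The true output is a candidate with misfit at most $N$. The difference $d=\xi_1-\xi_2$ of two candidates satisfies
$$|d^{(n)}|\le2L,\qquad |d(t_i)|\le N_k(\xi_1)+N_k(\xi_2)\quad\text{for all integers }i\le k. \tag{2}$$

## III. Main Results

### A. Derivation of the proposed controllers

For $n=2$, each candidate is allowed an error that depends on its own misfit, through the function
$$E_T(N):=N+\frac{\big(\sqrt{8LN}+5UT\big)^2}{2a}. \tag{3}$$
The controller brakes whenever some candidate is about to exceed its allowance. Call $\xi$ *upper critical* at $t_k$ if $v:=\dot\xi(t_k)+(U+L)T>0$ and
$$\xi(t_k)+vT+\frac{v^2}{2a}>E_T(N_k(\xi)). \tag{4}$$
Call it *lower critical* if the same holds with $\xi(t_k),\dot\xi(t_k)$ replaced by their negatives.

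> **Algorithm 1** ($n=2$). At $t_k$, apply $u=-U$ if some candidate is upper critical, and $u=U$ otherwise.

For arbitrary $n$, normalize $L=1$. The second controller uses a linear sliding variable that is slowed down whenever the samples reveal more noise. Fix a monic Hurwitz polynomial $P$ of degree $q$, numbers $r>1$ and $h_0>0$, and an integer $J\ge1$. Put
$$h_j:=r^jh_0,\qquad P_j(s):=h_j^{-q}P(h_js).$$
The controller stores $J$ functions of time $\rho_\nu$, called offsets. They are indexed modulo $J$ and are initially zero.

> **Algorithm 2** (any $n$). At $t_k$:
>
> 1. Let the *level* $j\ge0$ be the least integer such that some candidate has $N_k\le h_j^n$. Choose such a candidate $\hat\xi_k$, with zero disturbance after $t_k$.
> 2. If $k\ge1$ and $j$ exceeds the previous level $i$, set $\rho_i:=\hat\xi_{k-1}-\sum_{\nu\not\equiv i}\rho_\nu$ on $(-\infty,t_k]$. Continue $\rho_i$ beyond $t_k$ by keeping $P_i(D)\rho_i$ constant.
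> 3. With $\sigma_\xi:=P_j(D)\big(\xi-\sum_{\nu\not\equiv j}\rho_\nu\big)$, apply $u=-U$ if $\sigma_{\hat\xi_k}(t_k)>0$, and $u=U$ otherwise.

For $J=1$ the offsets play no role, and the law is a relay acting on $P_j(D)\hat\xi_k(t_k)$.

### B. Convergence and worst-case accuracy

**Theorem 1.** Let $n=2$ and $U>L>0$. Then:

a) From rest, Algorithm 1 guarantees $|x(t)|\le E_T(N)$ for all $t\ge0$ and all $N\ge0$.

b) The best noise gain is
$$\Gamma_2=\frac{U+3L}{U-L}.$$

c) From rest, one controller guarantees $|x(t)|\le\Gamma_2N$ for all $t\ge0$ and all $N\ge0$.

**Theorem 2.** There are absolute constants $c,C>0$ such that, for all $n\ge2$ and all $U>L>0$,
$$c\Big(1+\frac{n^2}{\ell+\ell^2}\Big)\le(\Gamma_n^\circ)^{1/(n-1)}\le\Gamma_n^{1/(n-1)}\le C\Big(1+\frac{n^2}{\ell+\ell^2}\Big).$$

**Theorem 3.** Define
$$I(\tau):=\frac4\pi\int_0^\tau\frac{\arctan y}{y}\,dy .$$
Let $\tau>0$, and let $U/L$ depend on $n$ so that $\frac1n\ln(U/L)\to I(\tau)$. Then
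$$\lim_{n\to\infty}\frac{\ln\Gamma_n^\circ}{n}=\lim_{n\to\infty}\frac{\ln\Gamma_n}{n}=I(1/\tau).$$

Theorem 1 can be written as the symmetric trade-off $(\Gamma_2-1)(U/L-1)=4$ between noise amplification and spare input.

Theorem 2 shows how this trade-off worsens with the relative degree. For $U\le2L$, both gains equal $(n^2L/a)^{n-1}$ up to a factor $C^n$. A gain that is only exponential in $n$ requires $U/L$ to be exponential in $n$ as well. This amplification occurs although $x$ itself is measured with error at most $N$.

Theorem 3 covers all exponential rates, since $I$ maps $(0,\infty)$ onto itself. At $\tau=1$, both $U/L$ and the gain grow like $(e^{4G/\pi})^n\approx3.21^n$, where $G$ is Catalan's constant. No controller can make both rates smaller.

**Remark 1.** The upper bounds also cover an uncertain input gain. The plant $x^{(n)}=b(t)u+w$ with $0<b_-\le b(t)\le b_+$ and $b_-U>L$ has the form (1), with bounds $\frac12(b_++b_-)U$ and $L+\frac12(b_+-b_-)U$.

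## IV. Proof of Theorems 1–3

The upper bounds are first shown for sampled controllers from rest. They are then transferred by the following lemma, which is proved in the Appendix.

**Lemma 1.** Consider (1) with bounds $U'>L'>0$. Suppose that for each $T>0$ some controller guarantees, from rest, $|x(t)|\le e_T(N)$ for all $t,N\ge0$, and that $e_T(N)\to\gamma N$ as $T\to0$. Then:

a) With the same bounds, one controller guarantees $|x(t)|\le\gamma N$ from rest for all $t,N\ge0$.

b) $\Gamma_n\le\gamma$ whenever $U/L>U'/L'$.

### A. The case $n=2$

The key fact is that the candidates never require opposite inputs.

**Lemma 2.** An upper critical and a lower critical candidate cannot exist at the same $t_k$.

*Proof.* Suppose that $\xi_1$ is upper critical and $\xi_2$ is lower critical, with corresponding numbers $v_1,v_2>0$. Put $M=N_k(\xi_1)+N_k(\xi_2)$ and $d=\xi_1-\xi_2$. By (2) and Taylor's formula,
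$$\dot d(t_k)\le\frac{2M}{jT}+LjT\qquad\text{for every integer }j\ge1 .$$
The choice $j=\lfloor\sqrt{2M/L}/T\rfloor+1$ gives $\dot d(t_k)\le\sqrt{8LM}+LT$. Hence $v:=v_1+v_2$ satisfies
$$v+aT\le\sqrt{8LM}+(3U+2L)T\le\sqrt{8LM}+5UT .$$
Adding the two inequalities (4), and using $d(t_k)\le M$ and $v_1^2+v_2^2\le v^2$, yields
$$E_T(N_k(\xi_1))+E_T(N_k(\xi_2))<M+vT+\frac{v^2}{2a}\le M+\frac{(v+aT)^2}{2a}\le E_T(M).$$
But $E_T$ is concave and nonnegative, hence subadditive. This is a contradiction. ∎

For a candidate $\xi$, let $V_\pm:=\pm\xi+(\pm\dot\xi)_+^2/(2a)$. We show by induction that every candidate satisfies
$$V_\pm(t)\le E_T(N_k(\xi))\qquad\text{on }[t_k,t_{k+1}]. \tag{5}$$
At $t_k$ this follows from the previous step, because $N_k$ and $E_T$ are nondecreasing. At $t_0$ we have $V_\pm=0$.

Note that $\dot V_+=\dot\xi+(\dot\xi)_+\ddot\xi/a$. If $u=-U$, then $\ddot\xi\le-a$, so $V_+$ does not increase. If $u=U$, then $\xi$ is not upper critical, and $\dot\xi\le v$ on the interval, with $v$ as in (4). For $v\le0$, again $V_+$ does not increase. For $v>0$, $V_+$ is at most the left side of (4), which is at most $E_T(N_k(\xi))$.

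The argument for $V_-$ is symmetric, because by Lemma 2 no candidate is lower critical when $u=-U$. This proves (5), and taking $\xi=x$ gives Theorem 1a).

Since $E_T(N)\to(1+4L/a)N$ as $T\to0$, Lemma 1 and continuity in $U/L$ give $\Gamma_2\le1+4L/a$. Lemma 1 also gives item c), once equality is shown.

For the lower bound, let a controller have accuracy $\gamma N$ at every level, and fix $N>0$. Let $t'$ be large and exceed the convergence times for $R=0$ at the levels $0$ and $N$. Choose $d\in\mathcal F_{2L}$ that starts from rest, decreases monotonically to $-N$, and satisfies
$$d(t)=-N+L(t-t')^2\qquad\text{for }t\ge t'.$$
At $t''=t'+\sqrt{2N/L}$ we have $d=N$ and $\dot d=\sqrt{8LN}$.

For $f=-d/2$ and $\eta=0$, exactness forces $g=d/2$ on $[t',t'']$. Now take $f=d/2$, with $\eta=-d$ on $[0,t'']$ and $\eta=0$ afterwards. This produces the same $z$ up to $t''$, so $x=d$ on $[t',t'']$. After $t''$ we have $w=L$, and thus $\ddot x\ge-a$. Consequently,
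$$x\big(t''+\sqrt{8LN}/a\big)\ge N+4LN/a .$$
Hence $\gamma\ge1+4L/a=(U+3L)/(U-L)$, and Theorem 1 is proved. ∎

### B. The case with arbitrary $n$

From now on $L=1$. Two published facts are used.

The first is Matorin's inequality [15]. If $|d|\le M_0$ and $|d^{(n)}|\le M_n$ on a half-line, then $|d^{(k)}|\le M_0\mathsf T_n^{(k)}(1)\varrho^{-k}$ there, where $\mathsf T_n$ is the Chebyshev polynomial and $\varrho^n=2^{n-1}n!M_0/M_n$. The zeros of $\mathsf T_n^{(n-k)}$ lie in $(-1,1)$ and sum to zero, so the inequality of the means gives $\mathsf T_n^{(n-k)}(1)\le2^{n-1}n!/k!$. Thus
$$|d^{(n-k)}|\le M_n\varrho^k/k!,\qquad 1\le k\le n. \tag{6}$$

The second is that the $L^1$ norm of an impulse response is at most twice the sum of the Hankel singular values [16]. For a stable proper $G$ of order at most $n$, this gives
$$\|G\|\le(2n+1)\sup_\omega|G(\mathrm i\omega)|. \tag{7}$$

To analyze Algorithm 2, put
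$$\alpha:=\|s(1-s^q/P(s))\|,\qquad\beta:=\|1/P\| .$$
Let $\kappa>0$ be such that $|P(D)d(t)|\le\kappa$ whenever $d$ vanishes near $-\infty$ and satisfies $|d|\le4$ and $|d^{(n)}|\le2$ on $(-\infty,t]$.

**Lemma 3.** Suppose that
$$U\ge1+3J\alpha\kappa\qquad\text{and}\qquad\Big\|\frac{P(\varrho s)}{\varrho^qP(s)}\Big\|\le\frac\varrho2\quad\text{for all }\varrho\ge r^J. \tag{8}$$
Then there is $c_0$, independent of $T$ and $N$, such that Algorithm 2 with $h_0=c_0T$ guarantees from rest
$$|x(t)|\le(2J\beta\kappa+4)\,r^n\max\{N,h_0^n\}\qquad\text{for all }t\ge0 .$$

*Proof.* Let two candidates have misfits $N_k\le h^n$, where $h\ge h_0$. Let $d$ be their difference, and let $M$ be the supremum of $|d|$ on $(-\infty,t_{k+1}]$. By (2) and (6), $M\le2h^n+c_nTM^{1-1/n}$, with $c_n$ depending only on $n$. If $M>4h^n$, this gives $h<M^{1/n}<2c_nT$. Choosing $c_0=\max\{2c_n,2U/\kappa\}$ excludes that case. By scaling, on $(-\infty,t_{k+1}]$,
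$$|d|\le4h^n,\qquad\text{and}\qquad|P_j(D)d|\le\kappa h_j\quad\text{if }h=h_j. \tag{9}$$

Next, if $y$ vanishes near $-\infty$ and $\sigma=P_i(D)y$, the definitions of $\alpha$ and $\beta$ give
$$|y(t)|\le\beta h_i^q\sup_{(-\infty,t]}|\sigma|,\qquad|\dot\sigma(t)-y^{(n)}(t)|\le\frac{\alpha}{h_i}\sup_{(-\infty,t]}|\sigma|. \tag{10}$$

The level never decreases. We prove the following by induction on $k$, where $j$ is the level at $t_k$.

(i) Every candidate with $N_k(\xi)\le h_j^n$ satisfies $|\sigma_\xi|\le2\kappa h_j$ on $(-\infty,t_{k+1}]$.

(ii) Each offset $\rho_\nu$ is zero, or was last set on leaving a level $i<j$ with $i\equiv\nu$ and satisfies $|P_i(D)\rho_\nu|\le2\kappa h_i$ on $\mathbb R$.

We first establish (ii), and the bound in (i) up to $t_k$. For $k=0$ everything vanishes. If the level is unchanged, both follow from the previous step.

Suppose the level rises from $i$ to $j$. Then (i) for $\hat\xi_{k-1}$ gives (ii) for the new offset. On $(-\infty,t_k]$ we now have $\hat\xi_{k-1}=\sum_\nu\rho_\nu$, and therefore $\sigma_{\hat\xi_{k-1}}=P_j(D)\rho_j$. The offset $\rho_j$ is zero or stems from a level $i'\le j-J$. By (ii) and (8),
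$$|P_j(D)\rho_j|\le\frac{h_j}{2h_{i'}}\,2\kappa h_{i'}=\kappa h_j .$$
Applying (9) to $\xi-\hat\xi_{k-1}$, with $k-1$ in place of $k$, gives $|\sigma_\xi|\le2\kappa h_j$ up to $t_k$.

Now consider $[t_k,t_{k+1}]$. There (ii) and (10) give $|\rho_\nu^{(n)}|\le2\alpha\kappa$, since $P_i(D)\rho_\nu$ is constant. As long as $|\sigma_\xi|\le3\kappa h_j$, it follows from (10) that
$$|\dot\sigma_\xi-u|\le1+3\alpha\kappa+2(J-1)\alpha\kappa\le U .$$
So $\sigma_\xi$ can move only in the direction of $u$, and by at most $2UT\le\kappa h_j$. If $|\sigma_\xi(t_k)|>\kappa h_j$, then by (9) $\sigma_{\hat\xi_k}(t_k)$ has the same sign as $\sigma_\xi(t_k)$, and $u$ has the opposite sign. Whether or not this is the case, $|\sigma_\xi|$ stays at most $2\kappa h_j$. Thus the threshold $3\kappa h_j$ is never reached, and the induction is complete.

By (i), (ii) and (10), $|\hat\xi_k|\le2J\beta\kappa h_j^n$ on $[t_k,t_{k+1}]$. Since $x$ is a candidate, $h_j\le h:=r\max\{N^{1/n},h_0\}$. Finally, (9) gives $|x-\hat\xi_k|\le4h^n$. ∎

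The lower bounds rest on the next lemma. The disturbance first builds up a state that the noise conceals, and then acts against the recovery.

**Lemma 4.** Let $\phi\in\mathcal F_1$ satisfy $|\phi|\le1$ on $[0,\infty)$. Let $\psi^{(q)}$ be absolutely continuous, let $\psi$ and $\psi^{(n)}$ be integrable on $[0,\infty)$, and let $\psi^{(j)}(t)\to0$ as $t\to\infty$ for $j\le q$. Then
$$\Big|\sum_{j=0}^{q}\psi^{(j)}(0)\,\phi^{(q-j)}(0)\Big|\le a\|\psi\|_1+\Gamma_n^\circ\|\psi^{(n)}\|_1. \tag{11}$$

*Proof.* Let a controller have accuracy $\gamma$ at level $1$. By (6), the derivatives of $\phi$ are bounded. Choose $R$ accordingly, and let $t'$ exceed the corresponding convergence time.

On $[0,t']$ take $f_\pm(t)=\pm\phi(t'-t)$ and $\eta=-f_\pm$. Both choices give $z=0$, and hence the same $g$ on $[0,t']$. Afterwards take $\eta=0$ and $w=\pm\operatorname{sign}\psi(t-t')$. Denote the outputs by $x_\pm$, and put
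$$\Lambda(x):=\sum_{j=0}^q(-1)^j\psi^{(j)}(0)\,x^{(q-j)}(t').$$
By (6), the derivatives of $x_\pm$ are bounded after $t'$. Integration by parts therefore gives, for $x=x_\pm$,
$$\Lambda(x)=-\int_0^\infty\psi(t)(u+w)(t'+t)\,dt+(-1)^n\int_0^\infty\psi^{(n)}(t)\,x(t'+t)\,dt .$$
It follows that $\pm\Lambda(x_\pm)\le(U-1)\|\psi\|_1+\gamma\|\psi^{(n)}\|_1$. Also,
$$\Lambda(x_+)-\Lambda(x_-)=2(-1)^q\sum_{j=0}^q\psi^{(j)}(0)\,\phi^{(q-j)}(0).$$
Combine these relations, repeat the argument with $-\phi$, and take the infimum over $\gamma$. ∎

### C. Proof of Theorem 2

*Lower bound.* Let $\theta=(n!)^{1/n}$ and $\phi(t)=(\theta-t)_+^n/n!$. Then $(-1)^{n-k}\phi^{(n-k)}(0)=\theta^k/k!$. Define the polynomials
$$K(t)=\prod_{i=1}^{n-1}\Big(1-\frac{t}{\sin^2(i\pi/n)}\Big),\qquad\Psi(t)=(1-t)^nK(t)^2 .$$
Here $K(\sin^2\vartheta)=\big(\sin n\vartheta/(n\sin\vartheta)\big)^2$. The polynomial $\Psi$ has three properties.

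- On $[0,1]$ we have $0\le K\le\min\{1,1/(n^2t)\}$, so $\int_0^1|\Psi|\le2/n^2$.
- All zeros of $\Psi$ are positive, and $\sin^2(i\pi/n)\le(i\pi/n)^2$. Keeping one term of the elementary symmetric function of the reciprocal zeros gives $(-1)^j\Psi^{(j)}(0)\ge(n/\pi)^{2j}/j!$ for $j\le q$.
- For complex $|t|\le2$ we have $|\Psi(t)|\le\Psi(-2)\le3^n(\sqrt2+\sqrt3)^{4n}\le300^n$. By Cauchy's estimate, $|\Psi^{(n)}|\le300^nn!$ on $[0,1]$.

Let $\psi(t)=\Psi(t/S)$ on $[0,S]$ and $\psi=0$ afterwards. All terms of the sum in (11) have the same sign. Keep the one with $j=k-1$, multiply by $n^2/(2S)$, and put $y=n^2\theta/(\pi^2S)$. With $C_1=600\pi^2$, this gives
$$\frac{y^k}{(k!)^2}\le e^\ell-1+\Gamma_n^\circ\Big(\frac{C_1y}{n^2}\Big)^n\qquad\text{for all }y>0,\ 1\le k\le n .$$

If $\ell\le1$, take $k=1$ and $y=4\ell\ge2(e^\ell-1)$. Then
$$\Gamma_n^\circ\ge\frac{n^2}{2C_1}\Big(\frac{n^2}{4C_1\ell}\Big)^{n-1}.$$
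If $1<\ell\le n$, take $k=\lceil\ell\rceil$ and $y=ek^2$. The left side is then at least $e^\ell$, so
$$\Gamma_n^\circ\ge\Big(\frac{n^2}{4eC_1\ell^2}\Big)^n .$$
Together with $\Gamma_n^\circ\ge1$, which also covers $\ell>n$, this proves the lower bound.

*Upper bound.* The following choice of poles keeps the relevant peak gains bounded independently of $n$.

**Lemma 5.** Let $p_k=1/q+1/k^2$, $\lambda>0$ and $P(s)=\prod_{k=1}^q(s+\lambda p_k)$. There is an absolute constant $A\ge1$ such that $\alpha\le A\lambda$ and $\|P(\varrho s)/(\varrho^qP(s))\|\le A$ for all $\varrho\ge2$.

*Proof.* By time scaling, assume $\lambda=1$. Note that $p_1>1$ and $\Sigma:=\sum p_k<3$. For a stable strictly proper $F$, the Cauchy–Schwarz and Parseval relations give
$$\|F\|^2\le\frac14\int_{\mathbb R}\big(|F(\mathrm i\omega)|^2+|F'(\mathrm i\omega)|^2\big)\,d\omega .$$
It is therefore enough to bound $|F|+|F'|$ on the imaginary axis by an absolute multiple of $1/(1+|\omega|)$, for the two functions below.

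First let $H=s^q/P$ and $F=s(1-H)-\Sigma$. For $|s|\ge6$ we have $|H|\le2$, and $F$ is analytic there and vanishes at infinity. Schwarz's lemma gives $|F|\le126/|s|$, and Cauchy's estimate gives $|F'|\le126/(|s|-1)$ for $|s|\ge7$. For $s=\mathrm i\omega$ with $|\omega|\le7$, we have $|H|\le\min\{1,|\omega|\}$. Hence $|F|\le17$ and
$$|F'|=\Big|1-H-H\sum_k\frac{p_k}{s+p_k}\Big|\le5 .$$

Second, let $F=\prod_k\zeta_k-1$, where $\zeta_k=(s+p_k/\varrho)/(s+p_k)$. On the imaginary axis $|\zeta_k|\le1$, so $|F|\le\min\{2,3/|\omega|\}$. Put $\omega_*=\max\{|\omega|,1/q\}$. Each index $k\le\omega_*^{-1/2}$ satisfies $k\le q$ and $p_k\ge|\omega|$, and hence $|\zeta_k|\le\sqrt{5/8}<4/5$. Therefore
$$|F'|\le\sum_k\frac{p_k}{\omega^2+p_k^2}\prod_{i\ne k}|\zeta_i|\le\frac3{\omega_*^2}\Big(\frac45\Big)^{\omega_*^{-1/2}-2}.$$
The right side is bounded by an absolute constant, and also by $5/\omega^2$. ∎

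Use this $P$ with $J=1$ and $r=2A$, so that the second condition in (8) holds. Put $y=n\lambda$. The impulse response of $1/P$ is nonnegative, so $\beta=1/P(0)\le(n^2/y)^q$. The coefficient of $s^{q-j}$ in $P$ is at most $(3\lambda)^j/j!$. By (6) with $M_0=4$, $M_n=2$ and $\varrho\le2n$,
$$|P(D)d|\le2\sum_{j=0}^q\frac{(3\lambda)^j(2n)^{j+1}}{j!\,(j+1)!}\le4ne^{5\sqrt y}=:\kappa .$$

Let $\ell'=\min\{\ell/2,n\}$ and $y=\epsilon\ell'(1+\ell')$, with an absolute constant $\epsilon\le1/100$. Then $e^{5\sqrt y}\le e^{(1+\ell')/2}$. For sufficiently small $\epsilon$, and all $\ell'>0$,
$$3\alpha\kappa\le12A\epsilon\,\ell'(1+\ell')\,e^{(1+\ell')/2}\le2e^{\ell'/2}\sinh(\ell'/2)=e^{\ell'}-1 .$$
Thus (8) holds with the input bound $e^{\ell'}$. Lemmas 3 and 1 give
$$\Gamma_n\le\big(8ne^{(1+n)/2}(n^2/y)^q+4\big)(2A)^n .$$
Taking $q$-th roots, and using $n\le2q$ and the definition of $\ell'$, completes the proof. ∎

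### D. Proof of Theorem 3

Let $B(s)=\sum_{k=0}^nb_ks^k$ be the Butterworth polynomial of degree $n$. It is Hurwitz, its zeros are simple and have real parts at most $-\sin(\pi/2n)$, and [17]
$$B(s)B(-s)=1+(-1)^ns^{2n},\qquad b_k=b_{n-k}=\prod_{i=1}^k\frac{\cos((i-1)\pi/2n)}{\sin(i\pi/2n)} .$$
In particular, $|B(\mathrm i\omega)|\ge\max\{1,|\omega|^n\}$, and the ratios $b_{k+1}/b_k$ decrease with $k$.

Comparison of sums with integrals gives, uniformly in $k$,
$$\frac1n\ln b_k=\frac2\pi\int_0^{k\pi/2n}\ln\cot y\,dy+o(1).$$
Hence, for fixed $\tau'>0$ and $\lambda=\tau'^2$,
$$\frac1n\ln\sum_{k=0}^qb_kb_{k+1}\lambda^k\ \longrightarrow\ \max_{0\le\varphi\le\pi/2}\frac4\pi\int_0^\varphi\ln(\tau'\cot y)\,dy=I(\tau'). \tag{12}$$
The maximum is attained at $\varphi=\arctan\tau'$, and its value is checked by differentiating in $\tau'$. The limit is unchanged if the factor $b_k$ is replaced by the corresponding coefficient for degree $q$. Differentiation also shows that
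$$I(\tau')-\ln\lambda=I(1/\tau'). \tag{13}$$

Finally, $G_1(s):=(1/B(s)-1)/s$ satisfies, on the imaginary axis,
$$|G_1|\le\sup|B'/B^2|\le n/\sin(\pi/2n)\le n^2. \tag{14}$$

*Lower bound.* Let $\phi_0$ be the impulse response of $G_0=s^{n-1}/B$. Expanding
$$G_0(s)=\frac{s^{n-1}B(-s)}{1+(-1)^ns^{2n}}$$
at infinity gives $\phi_0^{(k)}(0)=(-1)^kb_k$ for $k\le n$. At the zeros of $B$ we have $s^{2n-1}=(-1)^{n+1}/s$. Comparing residues shows that $\phi_0^{(n)}$ is, up to sign, the impulse response of $G_1$.

Apply (7) to $G_0$, $sG_0$, $G_1$ and $sG_1$, using (14). The impulse response of a strictly proper $G$ is the step response of $sG$. It follows that the $L^1$ and $L^\infty$ norms of $\phi_0$ and $\phi_0^{(n)}$ are at most $3n^3$.

Lemma 4 with $\phi=\phi_0/(3n^3)$ and $\psi(t)=\phi_0(\lambda t)$ now gives
$$\sum_{k=0}^qb_kb_{k+1}\lambda^{k+1}\le9n^6\big(e^\ell+\Gamma_n^\circ\lambda^n\big).$$
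For $\tau'>\tau$, the term $e^\ell$ is negligible by (12). Then (13) yields $\liminf\frac1n\ln\Gamma_n^\circ\ge I(1/\tau')$. Let $\tau'\downarrow\tau$.

*Upper bound.* A sharper estimate than (6) is needed.

**Lemma 6.** If $d$ vanishes near $-\infty$, and $|d|\le4$ and $|d^{(n)}|\le2$ on $(-\infty,t]$, then $|d^{(k)}(t)|\le6(2n+1)(n+2)b_k$ for $0\le k\le q$.

*Proof.* The case $k=0$ is clear. Otherwise put $\mu=n-k$ and split $s^kB=A_0+s^nA_1$, where
$$A_0=\sum_{j<\mu}b_js^{j+k},\qquad A_1=\sum_{j\ge\mu}b_js^{j-\mu}.$$
Then $d^{(k)}=(A_0/B)(D)\,d+(A_1/B)(D)\,d^{(n)}$. By (7), it suffices to bound both transfer functions by $(n+2)b_\mu$ at $s=\mathrm i\omega$, $\omega\ge0$.

If $\omega\le b_\mu/b_{\mu+1}$, monotonicity of the ratios gives $b_j\omega^{j-\mu}\le b_\mu$ for $j\ge\mu$. So $|A_1|\le(n+1)b_\mu$ and $\omega^k\le b_\mu$. The bounds follow from $A_0/B=s^k-s^nA_1/B$.

Otherwise, the same inequality holds for $j\le\mu$. So $|A_0|\le nb_\mu\omega^n$ and $\omega^{-\mu}\le b_\mu$. The bounds follow from $A_1/B=s^{-\mu}-A_0/(s^nB)$. ∎

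Fix $\tau'<\tau$ and $\lambda=\tau'^2$. Take $P(s)=\lambda^q\tilde B(s/\lambda)$, where $\tilde B$ is the Butterworth polynomial of degree $q$. By Lemma 6 and (12), one may take $\kappa=e^{nI(\tau')+o(n)}$.

By (7), $\beta\le2n\lambda^{-q}$. Since $s^q/P(s)=1/\tilde B(\lambda/s)$, the bounds (7) and (14) for degree $q$ give $\alpha\le2n^3\lambda$. For $\varrho\ge1$, the function $P(\varrho s)/(\varrho^qP(s))$ has modulus at most one on the imaginary axis, so its peak gain is at most $2n$.

Choose $r=1+1/n$ and $J=\lceil2n\ln4n\rceil$. Then $r^J\ge4n$, which gives the second condition in (8). Since $I(\tau')<I(\tau)$, the first condition holds for large $n$ with the input bound $e^{\ell-1}$. Lemmas 3 and 1, with $r^n\le e$ and (13), give
$$\Gamma_n\le e\,(2J\beta\kappa+4)\le e^{nI(1/\tau')+o(n)} .$$
Letting $\tau'\uparrow\tau$ completes the proof. ∎

## V. Comparisons

This section compares $\Gamma_2=1+4L/a$ with two other classes of controllers for $n=2$. The bound $L$ is again arbitrary.

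### A. Linear controllers

Consider a linear time-invariant controller $g=-K*z$ that respects the input bound at a given noise level $N>0$. Here $K$ is causal and integrable, and $K''$ is a finite measure with total variation $\|K''\|_1$.

From rest, $u=-K*w-K''*\eta$, so the input bound requires $L\|K\|_1+N\|K''\|_1\le U$. Without noise, $x=G*w$, where $G(0)=0$ and $\dot G(t)=1-\int_0^tK$. The accuracy is therefore no better than $L\|G\|_1$, which is finite only if $\int K=1$.

It follows that $\|K''\|_1\le a/N$, and hence $K(t)\le at/(2N)$. Thus $G(2\sqrt{N/a})\ge\frac43\sqrt{N/a}$. The negative part of $K$ has mass at most $a/(2L)$, so $\dot G\ge-a/(2L)$. Consequently,
$$L\|G\|_1\ge\frac{16}{9}\Big(\frac La\Big)^2N .$$
For $U=1.1L$, every such controller has gain above $177$, even when tuned to $N$. In contrast, $\Gamma_2=41$.

### B. Controllers with known noise bound

For first-order differentiators, knowing $N$ improves the accuracy by the factor $\sqrt2$ [1], [2]. In closed loop, the advantage disappears as $U\downarrow L$, because
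$$\Gamma_2^\circ\ge\frac{4L}{a}\big(1-\sqrt{2a/L}\big)^2\qquad\text{for }a<L/2. \tag{15}$$

To prove (15), normalize $L=N=1$ and consider a controller with accuracy $\gamma\le4/a$; for larger $\gamma$ there is nothing to show. After convergence, $|\dot x|\le v:=2\sqrt{a\gamma}\le4$. Otherwise a constant disturbance in the direction of motion would move $x$ by more than $2\gamma$.

Let $d$ start from rest, with $\ddot d=-1$ on $(0,1)$ and $\ddot d=1$ on $(1,4)$. Then $|d|\le1$ and $\dot d(4)=2$. On any interval of length $4$ after convergence, the two choices $(w,\eta)=\pm(\ddot d,-d)$ give the same $z$, and final velocities that differ by $4$. The plus sign therefore ends with $\dot x\ge4-v$, while $x$ has fallen by at most $16$.

Applying $w=1$ for the time $(4-v)/a$ then raises $x$ by at least $(4-v)^2/(2a)$. This cycle can be repeated indefinitely, so $(4-v)^2\le32a$, which gives (15).

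## VI. Conclusion

The best worst-case accuracy of bounded output feedback was determined for disturbed integrator chains with measurement noise. It was found exactly for exact controllers of the double integrator, up to a factor $C^n$ for every order, and with its exact exponential rate for high orders. The exact values of $\Gamma_n$ for $n\ge3$, and of $\Gamma_2^\circ$, remain open. The proposed algorithms use the whole measurement record, and the continuous-time controllers arise from them by compactness. Realizations with bounded memory were not addressed.

## Appendix

*Proof of Lemma 1.* a) The functions $g$ with zero initial values and $|g^{(n)}|\le U'$ form a compact set under locally uniform convergence. Fix a free ultrafilter on the positive integers. For each $z$, let $\mathcal K(z)$ be the limit along this ultrafilter of the functions $g$ produced with $T=1/i$.

If two signals $z$ agree on $[0,t]$, then so do all these functions, and hence their limits. So $\mathcal K$ defines a controller. From rest, it satisfies $|f+\mathcal K(z)|\le\gamma N$.

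b) By scaling, assume $L<L'<U'<U$. Let $\tau_k=2^k$ for $k\ge0$, and let $\delta>0$ be chosen below. Apply $u=0$ until $\tau_0$. At time $\tau_k$, choose $f_k\in\mathcal F_L$ that minimizes $\sup_{[0,\tau_k]}|z-f_k|$, using only the data up to $\tau_k$. A minimizer exists by compactness. The minima $\epsilon_k$ are nondecreasing and at most $N$.

*Restart* at $\tau_k$ if $k=0$ or $\epsilon_k>\delta\tau_k^n$. At a restart, let $\Pi$ be the Taylor polynomial of $f_k$ at $0$ of degree $q$, and define the reference
$$\bar g:=\mathcal K(z-\Pi)-\Pi .$$
Until the next restart, apply $u=\bar g^{(n)}+v$. Here $|v|\le U-U'$ steers the known state of $g-\bar g$ to zero in minimal time and vanishes afterwards.

Let $k_0$ be the last restart, and let $k_1>k_0$ be the least index with $N\le\delta\tau_{k_1}^n$. Both are bounded in terms of $N$. For the analysis, replace $f_{k_1}$ by the true $f$. For $k_0<k\le k_1$, we then have $|f_k-f_{k-1}|\le2\delta\tau_k^n$ on $[0,\tau_k/2]$.

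Fix a smooth $\chi$ with values in $[0,1]$ that equals $0$ near $1/4$ and $1$ near $1/2$. For $k_0<k\le k_1$, define
$$\tilde f(t)=f_{k-1}(t)+\chi(t/\tau_k)\big(f_k(t)-f_{k-1}(t)\big)\qquad\text{on }[\tau_k/4,\tau_k/2].$$
Put $\tilde f=f_{k_0}$ before these intervals and $\tilde f=f$ after them. By convexity, $|z-\tilde f|\le N$ everywhere.

On $[1/4,1/2]$, the function $s\mapsto\tau_k^{-n}(f_k-f_{k-1})(\tau_ks)$ is bounded by $2\delta$, and its $n$-th derivative by $2L$. By the Arzelà–Ascoli theorem, its derivatives of lower order tend to zero as $\delta\to0$, uniformly over all such functions. Leibniz's rule therefore gives $\tilde f\in\mathcal F_{L'}$ for a sufficiently small $\delta$ that depends only on $n$, $L$ and $L'$.

With $\Pi$ from the last restart, $\tilde f-\Pi$ starts from rest. Item a) thus gives $|\tilde f+\bar g|\le\gamma N$ for all $t$.

Since $|f_{k_0}-f|\le2N$ on $[0,1]$, the coefficients of $\Pi$ are bounded in terms of $R$ and $N$. The same then holds for the state of $g-\bar g$ at $\tau_{k_0}$, and for the steering time. After a time depending only on $R$ and $N$, we have $g=\bar g$ and $f=\tilde f$. From then on, $|x|\le\gamma N$. ∎
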